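\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{construction}[theorem]{\sc Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Canonical lifts and coformality of Poincar\'e duality pairs}
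\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chains on the based loop space of a Poincar\'e duality space form a Calabi--Yau algebra. We prove that in characteristic $p$ the Calabi--Yau structure encodes a lift of this algebra to $\Z/p^2$. For $p$ odd, every equivalence between two such Calabi--Yau algebras over $\F_p$ lifts to $\Z/p^2$, though not in general to $\Z/p^3$, and there is a converse for large $p$. The proof constructs canonical lifts of all connective ordinary Calabi--Yau algebras. This leads to a notion of coformality for Poincar\'e duality pairs in characteristic $p$. For simply connected spaces of dimension less than $p$, it is equivalent to classical coformality over $\Z/p^2$ and gives a homology-level model of the Calabi--Yau algebra. Spheres of dimension at least two are intrinsically coformal in this sense at every prime, except for $S^2$ at the prime two.
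\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent A space $X$ is \emph{coformal} over a commutative ring $R$ when the dg algebra $C_*(\Omega X;R)$ of chains on its based loop space is quasi-isomorphic to its homology. Suppose that $X$ is a closed oriented $n$-manifold, or more generally that a class $[X]$ of degree $n$ gives Poincar\'e duality with local coefficients. The constant loops then define a negative cyclic class $\omega_X$, which makes this dg algebra a smooth $n$-Calabi--Yau algebra \cite{BD,HR}. Algebraic models of string topology take this Calabi--Yau algebra as their input \cite{Malm,KTV1}.

Emprin and Takeda \cite{ET} proposed a notion of coformality for the pair $(X,[X])$. Working over a $\Q$-algebra, they use \cite{KTV2} to turn $\omega_X$ into an algebra structure over a properad, they ask for that structure to be formal, and they prove that spheres are intrinsically coformal. Two questions lie behind their work.
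\begin{enumerate}
\item What does $\omega_X$ know about $X$ that the dg algebra does not?
\item When can $\omega_X$ be reconstructed from the homology of $\Omega X$?
\end{enumerate}
Over $\Q$, the dg algebra of a simply connected space already determines its rational homotopy type \cite{CPRW}, and hence the Calabi--Yau algebra up to a scalar. In positive characteristic the situation is different. The example that motivates \cite{ET} is Menichi's computation for $S^2$ over $\F_2$, where the evident homology-level model gives the wrong BV algebra \cite{Men,PT}. For compact Lie groups, a positive result about the BV algebra is proved in \cite{Muk}.

\medskip

\noindent This paper addresses both questions in characteristic $p$. Write $A_X=C_*(\Omega X;\F_p)$. Our main result, which makes no assumption on the fundamental group, is that $\omega_X$ remembers the chains with coefficients in $\Z/p^2$.

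\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textit{Let $(X,[X])$ and $(Y,[Y])$ be Poincar\'e duality pairs of dimension $n$. If $p=2$, assume that their second Wu classes vanish. Then every equivalence of Calabi--Yau algebras $(A_X,\omega_X)\simeq(A_Y,\omega_Y)$ over $\F_p$ lifts to an equivalence of dg $\Z/p^2$-algebras}
\[ C_*(\Omega X;\Z/p^2)\simeq C_*(\Omega Y;\Z/p^2). \]

\noindent In particular, the mod $p$ Calabi--Yau algebra determines the mod $p^2$ homology of the based and free loop spaces. The dg algebra $A_X$ alone does not, and the theorem fails with $p^3$ in place of $p^2$; see Example \ref{ex:bundles}. For aspherical manifolds there is a consequence that does not mention Calabi--Yau structures: when $p$ is odd, an isomorphism between the group algebras over $\F_p$ of two closed oriented negatively curved manifolds always lifts to $\Z/p^2$ (Corollary \ref{cor:groups}).

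For large primes, the lift is all that one has to add to the Hochschild class $\bar\omega_X$ of $\omega_X$. Theorem \ref{thm:converse} proves this for the image of $\omega_X$ in periodic cyclic homology, for all pairs with $n<2p-2$. For coformal spaces it holds for $\omega_X$ itself.

\medskip
\noindent\textbf{Theorem \ref{thm:classification}.} \textit{Let $p>n$, and let $X$ and $Y$ be simply connected and coformal over $\F_p$. An equivalence of dg algebras $A_X\simeq A_Y$ preserves the Calabi--Yau structures if and only if it preserves their Hochschild classes and lifts to $\Z/p^2$.}
\medskip

\noindent These results come from a statement in noncommutative geometry. The cyclotomic Frobenius gives a map $\Phi$ from topological Hochschild homology to a form of periodic cyclic homology. We call a Calabi--Yau structure $\omega$ \emph{ordinary} if its periodic class is $\Phi(x)$ for a nondegenerate class $x$. We show that $x$ is then unique, and call it the \emph{Cartier class} of $\omega$.

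\medskip
\noindent\textbf{Theorem \ref{thm:lift}.} \textit{Every connective ordinary Calabi--Yau algebra over $\F_p$ has a canonical lift to $\Z/p^2$. Equivalences of Calabi--Yau algebras lift to equivalences of the canonical lifts.}
\medskip

\noindent The structure $\omega_X$ is always ordinary, and under the hypothesis of Theorem \ref{thm:main} its canonical lift is $C_*(\Omega X;\Z/p^2)$.

The Cartier class also gives a way to define coformality in characteristic $p$. We call a pair \emph{Frobenius coformal} if there is an equivalence between $A_X$ and its homology under which the Cartier class is homogeneous for the internal grading. For large primes this answers the second question.

\medskip
\noindent\textbf{Theorem \ref{thm:coformal}.} \textit{Let $X$ be simply connected and $p>n$. The pair $(X,[X])$ is Frobenius coformal if and only if $C_*(\Omega X;\Z/p^2)$ is formal with free homology. In that case $\omega_X$ is a sum of two homogeneous terms, of weights $w$ and $pw$, and is determined up to a scalar by the graded algebra $H_*(\Omega X;\Z/p^2)$.}
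\medskip

\noindent For spheres no restriction on the prime is needed. We say that an ordinary structure is \emph{logarithmic} if it has the same Hochschild class as its Cartier class, as $\omega_X$ always does.

\medskip
\noindent\textbf{Theorem \ref{thm:spheres}.} \textit{For any $n\geqslant2$ and any prime $p$, the algebra $(A_{S^n},\omega_{S^n})$ is the only logarithmic $n$-Calabi--Yau algebra with homology $H_*(\Omega S^n;\F_p)$. The pair $(S^n,[S^n])$ is Frobenius coformal if and only if $(n,p)\neq(2,2)$.}
\medskip

\noindent Thus Menichi's example is forced by the Frobenius, and it is the only exception among these spheres.

\medskip

\noindent Our method follows a line of ideas from arithmetic geometry. Deligne and Illusie \cite{DI} related lifts modulo $p^2$ to splittings of the conjugate filtration. Achinger and Zdanowicz \cite{AZ} used this relation to study canonical lifts of ordinary Calabi--Yau varieties, and Theorem \ref{thm:lift} is a noncommutative analogue of their lift; see \cite{BT} for lifts of varieties to characteristic zero. The noncommutative Cartier isomorphism is due to Kaledin \cite{Kal}, and its description by the cyclotomic Frobenius to Mathew \cite{Mat}. Its relation to lifts of dg algebras is studied in \cite{PVV,PV}. Related Frobenius-type operations occur in the equivariant cohomology of free loop spaces \cite{BO} and in Fukaya categories \cite{Chen}. To our knowledge, it has not been observed before that a Calabi--Yau structure on a dg algebra can determine a lift, or that the one on $C_*(\Omega X;\F_p)$ does.

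We work with Calabi--Yau structures throughout, since the passage to pre-Calabi--Yau structures in \cite{KTV2} is made in characteristic zero. When $n\geqslant2p-2$ the Cartier class may contain more than the lift and the Hochschild class, and we do not identify the rest.

\medskip
\noindent\textbf{Notation and conventions.} We fix a prime $p$ and write $k=\F_p$. Gradings are homological. All dg algebras are unital and non-negatively graded. An \emph{equivalence} is an isomorphism in the homotopy category of dg algebras, and \emph{quasi-free} means free as a graded algebra. Bimodules over a $k$-algebra are $k$-linear. Tensor products and Hochschild homology are derived, and $\CH$ denotes the normalized Hochschild chain complex. We regard complexes as spectra when needed, and $\otimes$ then denotes the smash product.

\section{Ordinary Calabi--Yau algebras}

\noindent This section introduces the Cartier class of a Calabi--Yau structure, proves that it is unique, and computes it for based loop spaces.

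\subsection{Calabi--Yau structures}

A dg algebra $A$ is \emph{smooth} if it is perfect as a bimodule over itself.

\begin{definition}
Let $A$ be smooth. A class $a\in\HH_n(A)$ is \emph{nondegenerate} if the cap product
\[ \HH^j(A;M)\longrightarrow\HH_{n-j}(A;M),\qquad c\longmapsto c\cap a, \]
is bijective for every $j$ and every bimodule $M$. An \emph{$n$-Calabi--Yau structure} is a class $\omega\in\HC^-_n(A)=\pi_n\HH(A)^{hS^1}$ whose image $\bar\omega\in\HH_n(A)$ is nondegenerate. An equivalence of Calabi--Yau algebras is an equivalence $f$ of dg algebras with $f_*\omega=\omega'$.
\end{definition}

\noindent When $A$ is a $k$-algebra, we write $\omega^t$ for the image of $\omega$ in the homotopy of the Tate construction $\HH(A)^{tC_p}$, and call it the \emph{periodic class}. For a complex $N$ with circle action one has $N^{tC_p}\simeq N^{tS^1}/p$ by \cite[Lemma IV.4.12]{NS}. So $\HP_n(A)$ injects into $\pi_n\HH(A)^{tC_p}$, and $\omega^t$ carries the same information as the image of $\omega$ in periodic cyclic homology.

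\subsection{The Frobenius map}

Let $A$ be a dg $k$-algebra and $M$ a bimodule. Changing the base from the sphere spectrum to $\Z$ and then to $k$ gives maps
\[ \THH(A;M)\longrightarrow\HH(A/\Z;M)\longrightarrow\HH(A;M). \]
We write $x^\Z$ and $\bar x$ for the images of a class $x$. We use the following facts.

\begin{enumerate}
\item[(T1)] By B\"okstedt's theorem $\THH_*(k)=k[\sigma]$ with $|\sigma|=2$, and $\HH_*(k/\Z)$ is the divided power algebra on $\sigma^\Z$ \cite[Section IV.4]{NS}. Since $\HH(A;M)\simeq\THH(A;M)\otimes_{\THH(k)}k$, there is a cofibre sequence
\[ \THH(A;M)[2]\xrightarrow{\ \sigma\ }\THH(A;M)\longrightarrow\HH(A;M). \]
\item[(T2)] There is a map, natural in the pair $(A,M)$,
\[ \Phi_M\colon\THH(A;M)\longrightarrow\HH(A;M^{\otimes_Ap})^{tC_p}. \]
One applies the Tate diagonal to each term of the cyclic bar construction, passes to tensor products over $k$, and realizes; see \cite[Section III.2]{NS}, and \cite{KMN} for the version with coefficients. For $M=A$ this is the cyclotomic Frobenius followed by the projection to $\HH(A)^{tC_p}$, and we denote it by $\Phi$. As the Tate diagonal is lax symmetric monoidal, $\Phi_M$ is linear over the ring map $\Phi\colon\THH(k)\to k^{tC_p}$. The element $\Phi(\sigma)$ is invertible \cite[Corollary IV.4.13]{NS}.
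\item[(T3)] If $A$ has an additional grading by weights, then so do $\THH(A)$ and $\HH(A)$. By construction, $\Phi$ multiplies weights by $p$.
\end{enumerate}

\noindent The next lemma is a version with coefficients of the Cartier isomorphism of \cite{Kal,Mat}.

\begin{lemma}\label{lem:cartier}
Let $A$ be smooth, and let $M$ be a bimodule with homology in finitely many degrees. Every element of $\THH_*(A;M)$ in the kernel of $\Phi_M$ is killed by a power of $\sigma$.
\end{lemma}

\begin{proof}
For any bimodule $L$, the map $\Phi_L$ extends linearly to
\[ \Phi'_L\colon\THH(A;L)\otimes_{\THH(k)}k^{tC_p}\longrightarrow\HH(A;L^{\otimes_Ap})^{tC_p}. \]
Both sides are exact functors of $L$. For the target, this is the argument of \cite[Proposition III.1.1]{NS}: a cofibre sequence of bimodules gives a finite filtration of the $p$-th tensor power, whose mixed terms are permuted freely by $C_p$ and so have vanishing Tate construction. We claim that $\Phi'_M$ is an equivalence.

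Suppose first that $A=k$. By exactness we may assume that $M$ is a vector space in degree zero. Both sides commute with filtered colimits of vector spaces, so we may assume that $M=k$. Then $\Phi'_M$ is the identity of $k^{tC_p}$.

In general, let $L=A\otimes_kM$, where $A$ acts from the left on the first factor and from the right on the second. The map of pairs $(k,M)\to(A,L)$ given by $m\mapsto1\otimes m$ induces equivalences
\[ \THH(k;M)\simeq\THH(A;L),\qquad M^{\otimes_kp}\simeq\HH(A;L^{\otimes_Ap}). \]
So $\Phi'_L$ is an equivalence by the first case. Since $A$ is smooth, $M=A\otimes_AM$ lies in the thick subcategory generated by $(A\otimes_kA)\otimes_AM=L$. This proves the claim.

Finally, $\pi_*k^{tC_p}$ is a free $k[\sigma^{\pm1}]$-module with a basis containing $1$. Hence $\THH_*(A;M)[\sigma^{-1}]$ injects into the homotopy of the source of $\Phi'_M$.
\end{proof}

\begin{proposition}\label{prop:injective}
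Let $A$ be smooth, and suppose that there is a class $x\in\THH_n(A)$ with $\bar x$ nondegenerate. Then $\Phi\colon\THH_*(A)\to\pi_*\HH(A)^{tC_p}$ is injective.
\end{proposition}

\begin{proof}
Let $M$ be a bimodule. Every class in $\HH_*(A;M)$ has the form $c\cap\bar x=c_*(\bar x)$ for a bimodule map $c\colon A\to M[j]$, and is therefore the image of $c_*(x)$. So $\THH_*(A;M)\to\HH_*(A;M)$ is surjective. By (T1), $\sigma$ acts injectively on $\THH_*(A;M)$.

Now let $y\in\THH_m(A)$ satisfy $\Phi(y)=0$, and take $M=\tau_{\leqslant m}A$. By naturality and Lemma \ref{lem:cartier}, the image of $y$ in $\THH_m(A;M)$ is killed by a power of $\sigma$, so it vanishes. Since $\THH(A;\tau_{>m}A)$ has homotopy only in degrees greater than $m$, it follows that $y=0$.
\end{proof}

\begin{definition}
An $n$-Calabi--Yau structure $\omega$ on a dg $k$-algebra $A$ is \emph{ordinary} if there is a class $x\in\THH_n(A)$ such that $\Phi(x)=\omega^t$ and $\bar x$ is nondegenerate. This class is unique by Proposition \ref{prop:injective}, and we call it the \emph{Cartier class} of $\omega$. If moreover $\bar x=\bar\omega$, we say that $\omega$ is \emph{logarithmic}.
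\end{definition}

\noindent The names come from smooth commutative algebras, where $\Phi$ refines the inverse Cartier operator and logarithmic forms are fixed by that operator. By uniqueness, an equivalence of dg algebras that preserves periodic classes also preserves Cartier classes.

\subsection{Calabi--Yau structures on based loop spaces}

A \emph{Poincar\'e duality pair} of dimension $n\geqslant1$ consists of a connected space $X$ with the homotopy type of a finite complex, and a class $[X]\in H_n(X;\Z)$ such that $-\cap[X]$ is an isomorphism $H^*(X;\mathcal L)\to H_{n-*}(X;\mathcal L)$ for every local system $\mathcal L$.

For any commutative ring $R$ there is an $S^1$-equivariant equivalence
\[ \HH(C_*(\Omega X;R))\simeq R\otimes LX_+, \]
where $LX$ is the free loop space \cite{Goo}. The inclusion $c\colon X\to LX$ of the constant loops is equivariant for the trivial action on $X$, so $[X]$ defines a negative cyclic class $\omega_X$. The algebra $C_*(\Omega X;R)$ is smooth and $\omega_X$ is an $n$-Calabi--Yau structure on it. Indeed, Hochschild homology and cohomology with coefficients in a bimodule are those of $X$ with the conjugation action on the coefficients, and $-\cap\bar\omega_X$ becomes $-\cap[X]$; see \cite{Malm}, \cite[Section 5.1]{BD} and \cite[Theorem 1.2]{HR}.

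We write $A_X=C_*(\Omega X;k)=k\otimes\Sigma^\infty_+\Omega X$. The equivalence above refines to
\[ \THH(A_X)\simeq\THH(k)\otimes LX_+,\qquad \HH(A_X/\Z)\simeq\HH(k/\Z)\otimes LX_+. \]

\begin{proposition}\label{prop:log}
The structure $\omega_X$ on $A_X$ is logarithmic. Its Cartier class is
\[ x_X=(\tau\otimes c)_*[X], \]
where $[X]$ is viewed in $\pi_n(\Z\otimes X_+)$, and $\tau\colon\Z\to\THH(k)$ is a map of spectra, independent of $X$, that induces reduction modulo $p$ on $\pi_0$.
\end{proposition}

\begin{proof}
The connective cover of $\TC(k)$ is $\Z_p$ \cite[Corollary IV.4.10]{NS}. This gives a map $\Z\to\TC(k)$, and we let $\tau$ be its composite with $\TC(k)\to\THH(k)$. The Frobenius of $\Sigma^\infty_+LX=\THH(\Sigma^\infty_+\Omega X)$ is induced by the map that runs through a loop $p$ times \cite[Section IV.3]{NS}. So $c$ is a map of cyclotomic spectra, for the trivial structure on $\Sigma^\infty_+X$. Tensoring it with $\THH(k)$ gives the assembly map
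\[ \TC(k)\otimes X_+\longrightarrow\TC(A_X). \]
Let $\kappa\in\TC_n(A_X)$ be the image of $[X]$. Its image in $\THH_n(A_X)$ is $x_X$. The composite $\Z\to\TC(k)\to k^{hS^1}$ has a target with no positive homotopy, so it is determined by its effect on $\pi_0$ and is the canonical map. Hence the image of $\kappa$ in $\HC^-_n(A_X)$ is $\omega_X$, and $\bar x_X=\bar\omega_X$. Finally, $\TC$ is the equalizer of the Frobenius and the canonical map to the Tate construction. Applied to $\kappa$, this gives $\Phi(x_X)=\omega_X^t$.
\end{proof}

\section{Canonical lifts}

\noindent We now show that the Cartier class singles out a lift to $\Z/p^2$, and we identify this lift for based loop spaces.

\subsection{Lifts modulo $p^2$}

A \emph{lift} of a dg $k$-algebra $A$ is a dg $\Z/p^2$-algebra $\tilde A$ with an equivalence $\tilde A\otimes_{\Z/p^2}k\simeq A$.

Let $F$ be a quasi-free dg algebra and $M$ a non-negatively graded bimodule. Then $\HH^*(F;M)$ is computed by the cone of the map $M\to\mathrm{Der}(F,M)$ given by inner derivations. For degree reasons,
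\begin{equation}\label{eq:der}
\HH^j(F;M)\cong H_{1-j}\mathrm{Der}(F,M)\qquad(j\geqslant2),
\end{equation}
and every class in $\HH^1(F;M)$ is represented by a closed derivation of degree zero. The cap product with a derivation $\theta$ sends $a_0[a_1|\cdots|a_q]$ to $\pm a_0\theta(a_1)[a_2|\cdots|a_q]$.

\begin{construction}\label{con:E}
Let $T$ be the tensor ring on a non-negatively graded free abelian group. Let $d$ be a derivation of $T$ of degree $-1$ with $d^2\equiv0\pmod p$, so that $F=T/p$ is a quasi-free dg $k$-algebra. Write $d^2=p\,o$. Then $o$ is a derivation of degree $-2$, and it commutes with $d$ because $T$ is torsion-free. Adjoin a graded central variable $\eps$ of degree one with $\eps^2=0$, and set
\[ E=T\oplus\eps T,\qquad D=d+p\,\partial_\eps-\eps\,o. \]
Then $D^2=d^2-p\,o+\eps[d,o]=0$. The projection $\pi\colon E\to F$ is a map of dg rings. Its kernel is the direct sum of $\eps T$ and $D(\eps T)$, so it is acyclic. Since $E$ is free over $\Z$, the complex $\CH(E)$ computes $\HH(F/\Z)$.

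The map $\delta=\pi\partial_\eps\colon E\to F$ is a derivation of degree $-1$. As $[D,\partial_\eps]=-o$, it satisfies
\begin{equation}\label{eq:delta}
d\delta+\delta D=-\bar o\,\pi,
\end{equation}
where $\bar o$ is the reduction of $o$ modulo $p$.
\end{construction}

\noindent If $d^2\equiv0\pmod{p^2}$, then $T/p^2$ is a lift of $F$, and we call $(T,d)$ a \emph{presentation} of it. Every lift has a presentation: choose a quasi-free model, and lift its differential on generators. For a presentation $\bar o=0$, so $\delta$ is closed and gives a map
\[ \delta\cap-\colon\HH_n(F/\Z)\longrightarrow\HH_{n-2}(F). \]

\begin{lemma}\label{lem:maps}
Let $(T,d)$ and $(T',d')$ be presentations, and let $f\colon F\to F'$ be a quasi-isomorphism. Choose a map of graded rings $\tilde f\colon T\to T'$ lifting $f$, and define $\xi$ by $d'\tilde f-\tilde fd=p\,\xi$.
\begin{enumerate}
\item The reduction $\bar\xi$ is a closed derivation, so it has a class in $\HH^2(F;F')$. If this class vanishes, then $f$ lifts to a quasi-isomorphism $T/p^2\to T'/p^2$.
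\item The $\eps$-linear map $g=\tilde f-\eps\,\xi\colon E\to E'$ is a map of dg rings with $\pi'g=f\pi$.
\item For $y\in\HH_n(F/\Z)$ we have $\delta'\cap f_*y=f_*(\delta\cap y)-\bar\xi\cap\bar y$, where $\HH_*(F;F')$ is identified with $\HH_*(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi$ is a derivation of degree $-1$ along $\tilde f$. From $p(d'\xi+\xi d)=d'^2\tilde f-\tilde fd^2$ we get
\begin{equation}\label{eq:xi}
d'\xi+\xi d=o'\tilde f-\tilde fo.
\end{equation}
The right-hand side vanishes modulo $p$, so $\bar\xi$ is closed. If its class vanishes, then by \eqref{eq:der} we have $\bar\xi=d'\eta-\eta d$ for a derivation $\eta\colon F\to F'$ of degree zero. Then $\tilde f-p\eta$ is a map of dg algebras $T/p^2\to T'/p^2$. It is a quasi-isomorphism by the five lemma. This proves (1).

The map $g$ is multiplicative because $\xi$ is an odd derivation and $\eps^2=0$. For $a\in T$,
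\begin{align*}
D'g(a)&=d'\tilde fa-p\,\xi a+\eps(d'\xi a-o'\tilde fa),\\
gD(a)&=\tilde fda-\eps(\xi da+\tilde foa).
\end{align*}
These agree by \eqref{eq:xi} and the definition of $\xi$. Also $D'g(\eps)=p=gD(\eps)$, and this proves (2). By (2), $g$ induces $f_*$ on $\HH_*(F/\Z)$. Statement (3) now follows from the identity $\delta'g=f\delta-\bar\xi\pi$.
\end{proof}

\subsection{Adapted lifts}

\begin{definition}
Let $x\in\THH_n(A)$. A lift of $A$ is \emph{adapted} to $x$ if $\delta\cap x^\Z=0$ for a presentation of the lift.
\end{definition}

\noindent This does not depend on the presentation. Indeed, if $f$ lifts to $\Z/p^2$, then we can choose $\tilde f$ in Lemma \ref{lem:maps} so that $\bar\xi=0$. The \emph{canonical lift} of an ordinary Calabi--Yau algebra is a lift adapted to its Cartier class. The name is justified by the following result.

\begin{theorem}\label{thm:lift}
Let $(A,\omega)$ be an ordinary Calabi--Yau algebra over $k$, with Cartier class $x$.
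\begin{enumerate}
\item There is a lift $\tilde A$ of $A$ adapted to $x$.
\item Let $(A',\omega')$ be another ordinary Calabi--Yau algebra, with a lift $\tilde A'$ adapted to its Cartier class. Every equivalence $f\colon A\to A'$ with $f_*\omega^t=\omega'^t$ lifts to an equivalence $\tilde A\to\tilde A'$.
\end{enumerate}
In particular, the adapted lift is unique up to equivalence of lifts.
\end{theorem}

\begin{proof}
Choose a quasi-free model $F$ of $A$, and lift its differential to any $(T,d)$ as in Construction \ref{con:E}. By \eqref{eq:delta}, the Hochschild cochain $\bar o\,\pi$ on $E$ is a coboundary. Capping it with $x^\Z$ gives $\bar o\cap\bar x=0$. Since $\bar x$ is nondegenerate, the class of $\bar o$ in $\HH^3(F)$ vanishes. By \eqref{eq:der}, there is a derivation $\eta$ of $T$ of degree $-1$ with $o\equiv[d,\eta]\pmod p$. Replacing $d$ by $d-p\eta$, we obtain $d^2\equiv0\pmod{p^2}$. So $A$ has a lift.

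By nondegeneracy and \eqref{eq:der}, there is a derivation $\xi$ of $T$ of degree $-1$ such that $\bar\xi$ is closed and $\delta\cap x^\Z=\bar\xi\cap\bar x$. Then $(T,d+p\xi)$ is again a presentation. Lemma \ref{lem:maps}(3), applied with $\tilde f=\id$, shows that it is adapted to $x$. This proves (1).

For (2), choose presentations of the two lifts, and represent $f$ by a quasi-isomorphism $F\to F'$. The class $f_*x$ is the Cartier class of $\omega'$. Both lifts are adapted, so Lemma \ref{lem:maps}(3) gives $\bar\xi\cap\bar x=0$. By nondegeneracy the class of $\bar\xi$ vanishes, and Lemma \ref{lem:maps}(1) applies.
\end{proof}

\subsection{Application to based loop spaces}

We call a Poincar\'e duality pair \emph{admissible} if $p$ is odd, or if $p=2$ and the second Wu class of $X$ vanishes. The latter means that $\mathrm{Sq}^2\colon H^{n-2}(X;\F_2)\to H^n(X;\F_2)$ is zero, and it holds for spin manifolds.

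We write $\tau^\Z\colon\Z\to\HH(k/\Z)$ for the composite of the map $\tau$ of Proposition \ref{prop:log} with the projection. Recall that the group $[\Z,k[j]]$ of homotopy classes of maps of spectra vanishes for $0<j<2p-2$, and that for $p=j=2$ it is generated by $\mathrm{Sq}^2$.

\begin{proposition}\label{prop:adapted}
If $(X,[X])$ is admissible, then $C_*(\Omega X;\Z/p^2)$ is the canonical lift of $(A_X,\omega_X)$.
\end{proposition}

\begin{proof}
Let $(T,d)$ be a quasi-free model of $C_*(\Omega X;\Z)$. It is a presentation of $C_*(\Omega X;\Z/p^2)$ with $o=0$. So $E$ is the tensor product of $T$ with the model $\Lambda=\Z\oplus\Z\eps$ of $k$ given by $d\eps=p$. The shuffle map
\[ \CH(T)\otimes\CH(\Lambda)\longrightarrow\CH(E) \]
realizes the equivalence $\HH(A_X/\Z)\simeq\HH(k/\Z)\otimes LX_+$.

The derivation $\delta$ vanishes on $T$, and $\pi$ sends $\Lambda$ to scalars. It follows that $\delta\cap-$ sends the shuffle product of $a\in\CH(T)$ and $b\in\CH(\Lambda)$ to $\pm\lambda(b)\,\bar a$, where $\lambda\colon\CH(\Lambda)\to k[2]$ reads off the coefficient of $1[\eps]$ modulo $p$. By Proposition \ref{prop:log},
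\[ \delta\cap x_X^\Z=\pm(\lambda\tau^\Z\otimes c)_*[X],\qquad \lambda\tau^\Z\in[\Z,k[2]]. \]
If $p$ is odd, then $\lambda\tau^\Z=0$. If $p=2$, it is a multiple of $\mathrm{Sq}^2$, whose action on $[X]$ is dual to $\mathrm{Sq}^2\colon H^{n-2}(X;\F_2)\to H^n(X;\F_2)$. In both cases $\delta\cap x_X^\Z=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,[X])$ and $(Y,[Y])$ be admissible Poincar\'e duality pairs of dimension $n$. Every equivalence of Calabi--Yau algebras $f\colon(A_X,\omega_X)\to(A_Y,\omega_Y)$ lifts to an equivalence of dg $\Z/p^2$-algebras
\[ C_*(\Omega X;\Z/p^2)\longrightarrow C_*(\Omega Y;\Z/p^2). \]
It suffices for this that $f_*\omega_X^t=\omega_Y^t$.
\end{theorem}

\begin{proof}
Both structures are ordinary by Proposition \ref{prop:log}. Apply Theorem \ref{thm:lift}(2) and Proposition \ref{prop:adapted}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $M$ and $N$ be closed oriented aspherical manifolds of positive dimension, which are spin if $p=2$. Suppose that $\pi_1N$ has no nontrivial finite conjugacy class; this holds for instance if $N$ is negatively curved of dimension at least two. Then every ring isomorphism $\F_p[\pi_1M]\cong\F_p[\pi_1N]$ lifts to an isomorphism $\Z/p^2[\pi_1M]\cong\Z/p^2[\pi_1N]$.
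\end{corollary}

\begin{proof}
Let $f$ be such an isomorphism. By nondegeneracy, the top nonzero Hochschild homology group of each algebra lies in the dimension of the manifold and is isomorphic to the centre. So $M$ and $N$ have the same dimension $n$. The centre of $k[\pi_1N]$ is $k$, hence $\HC^-_n\cong\HH_n\cong k$, and $f_*\omega_M=a\,\omega_N$ for some $a\in k^\times$. Since $\Phi$ is additive, $a\,\omega_N$ is ordinary with Cartier class $a\,x_N$. It therefore has the same canonical lift as $\omega_N$. Apply Theorem \ref{thm:lift}(2) and pass to $H_0$.
\end{proof}

\subsection{A converse for large primes}

Let $(T,d)$ be a presentation of a lift. Then $E/p$ is the tensor product $F[\eps]$ of $F$ with an exterior algebra with zero differential. Reduction modulo $p$ and the inclusion of $F$ give maps
\[ \HH_n(F/\Z)=H_n\CH(E)\xrightarrow{\ r\ }\HH_n(F[\eps])\xleftarrow{\ i\ }\HH_n(F). \]
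The map $r$ is injective, since $\HH_n(F/\Z)$ is a $k$-vector space. We call a class $y\in\HH_n(F/\Z)$ \emph{horizontal} if $r(y)=i(\bar y)$. A horizontal class is determined by $\bar y$.

If $f$ lifts to $\Z/p^2$, we can take $\bar\xi=0$ in Lemma \ref{lem:maps}, and then $g$ reduces modulo $p$ to $f\otimes\id$. So an equivalence that lifts sends horizontal classes to horizontal classes. In particular, the notion depends only on the lift.

\begin{lemma}\label{lem:horizontal}
Let $(X,[X])$ have dimension $n<2p-2$. Then $\THH_n(A_X)\to\HH_n(A_X/\Z)$ is injective, and $x_X^\Z$ is horizontal for the lift $C_*(\Omega X;\Z/p^2)$.
\end{lemma}

\begin{proof}
By (T1), the map $\THH(k)\to\HH(k/\Z)$ is an isomorphism on homotopy in degrees less than $2p$. Its fibre has no homotopy below degree $2p-1$, and this remains true after tensoring with $LX_+$. This gives the injectivity.

Let $\eta\colon\Z\to\HH(k/\Z)$ be the unit. The truncation $\tau_{\leqslant n}\HH(k/\Z)$ is the sum of the spectra $k[2j]$ with $0\leqslant2j\leqslant n$. The maps $\tau^\Z$ and $\eta$ agree on $\pi_0$, and $[\Z,k[2j]]=0$ for $0<2j\leqslant n$. So they become homotopic after this truncation, and $x_X^\Z=(\eta\otimes c)_*[X]$. For the presentation used in Proposition \ref{prop:adapted}, this says that $x_X^\Z$ comes from $H_n\CH(T)$ through the inclusion $T\to E$. Such a class is horizontal.
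\end{proof}

\begin{theorem}\label{thm:converse}
Let $(X,[X])$ and $(Y,[Y])$ be Poincar\'e duality pairs of dimension $n<2p-2$, and let $f\colon A_X\to A_Y$ be an equivalence of dg algebras. The following are equivalent:
\begin{enumerate}
\item $f_*\omega_X^t=\omega_Y^t$;
\item $f_*x_X=x_Y$;
\item $f_*\bar\omega_X=\bar\omega_Y$, and $f$ lifts to an equivalence $C_*(\Omega X;\Z/p^2)\to C_*(\Omega Y;\Z/p^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Proposition \ref{prop:injective}. If $p=2$ then $n=1$, so the pairs are admissible in all cases. Hence (1) and (2) imply (3), by Proposition \ref{prop:log} and Theorem \ref{thm:main}. If (3) holds, then $f_*x_X^\Z$ and $x_Y^\Z$ are horizontal by Lemma \ref{lem:horizontal}, and they have the same image in $\HH_n(A_Y)$. So they are equal, and (2) follows from the injectivity in the same lemma.
\end{proof}

\section{Coformality in positive characteristic}

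\noindent In this last section we apply the preceding results to coformal spaces. We first recover the Calabi--Yau structure from its Cartier class, then construct homology-level models, and finally treat the spheres.

\subsection{Weights}

Let $H$ be a non-negatively graded algebra with zero differential. We give the elements of $H_j$ weight $j$. A \emph{graded resolution} of $H$ is a weight-preserving quasi-isomorphism $F\to H$, where $F$ is quasi-free and weight-graded, and each element of $F$ satisfies $0\leqslant\text{weight}\leqslant\text{degree}$. Such resolutions are built by the usual process of killing cycles.

The weight $j$ summand $\HH(H)_j$ has no homology below degree $j$. The sum over all weights is therefore also a product, and $\HC^-_n(H)=\prod_j\HC^-_n(H)_j$.

We will use the Cartan homotopy formula \cite{Goo,Get}. A closed derivation $\xi$ of degree zero acts on Hochschild chains by an operator $L_\xi$. On Hochschild homology $L_\xi=\pm[B,\xi\cap-]$, where $B$ is the Connes operator. On negative cyclic homology $uL_\xi=0$, where $u$ is the periodicity operator. For the Euler derivation, $L_\xi$ is multiplication by the weight.

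\begin{lemma}\label{lem:weights}
Let $H$ be a graded $k$-algebra with $H_0=k$, let $n\geqslant1$, and let $\omega\in\HC^-_n(H)_j$. Then $\omega=0$ in each of the following cases:
\begin{enumerate}
\item $j=0$;
\item $\bar\omega=0$, and either $p\nmid j$ or $\HH(H)_j$ has no homology above degree $n+1$;
\item $\omega^t=0$ and $j\geqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case holds because $\HC^-_n(k)=0$. In the second, $\omega$ lies in $u\,\HC^-_{n+2}(H)_j$. If $p\nmid j$, then $u$ acts by zero by the Cartan formula. Under the other hypothesis, $\HC^-_{n+2}(H)_j=0$. In the third case, $\omega$ vanishes in $\HP_n(H)_j$, so it comes from $\HC_{n-1}(H)_j$. This group is zero for $j\geqslant n$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $(X,[X])$ and $(Y,[Y])$ be simply connected Poincar\'e duality pairs of dimension $n<p$, and suppose that $A_Y$ is formal. An equivalence of dg algebras $f\colon A_X\to A_Y$ satisfies $f_*\omega_X=\omega_Y$ if and only if $f_*\bar\omega_X=\bar\omega_Y$ and $f$ lifts to an equivalence $C_*(\Omega X;\Z/p^2)\to C_*(\Omega Y;\Z/p^2)$.
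\end{theorem}

\begin{proof}
Here $2\leqslant n<p$, so $n<2p-2$. Every weight is zero, prime to $p$, or at least $n$. By Lemma \ref{lem:weights}, a class in $\HC^-_n(A_Y)$ is therefore determined by its Hochschild class and its periodic class. Now apply Theorem \ref{thm:converse}.
\end{proof}

\subsection{Homology-level models}

\begin{definition}
A Poincar\'e duality pair $(X,[X])$ is \emph{Frobenius coformal} if there is an equivalence between $A_X$ and $H=H_*(\Omega X;k)$ that sends the Cartier class $x_X$ to a class of a single weight in $\THH_n(H)$.
\end{definition}

\begin{remark}
Coformality in \cite{ET} is also a homogeneity condition. An algebra over the dioperad $\mathcal Y^{(n)}$ used there is a pre-Calabi--Yau structure whose component with $\ell$ outputs lowers the internal degree by exactly $(\ell-1)(n-1)$. Here we allow any weight in place of $n-1$. In view of (T3), we impose the condition on $x_X$ rather than on $\omega_X$.
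\end{remark}

\noindent We say that $X$ is \emph{freely coformal over $\Z/p^2$} if $C_*(\Omega X;\Z/p^2)$ is formal and its homology $\tilde H$ is a free $\Z/p^2$-module. In that case $\tilde H/p=H$. The next lemma adapts Moser's argument for volume forms \cite{Mos}.

\begin{lemma}\label{lem:moser}
Let $(X,[X])$ be simply connected of dimension $n<p$, and freely coformal over $\Z/p^2$. There is a graded resolution $\tilde F\to\tilde H$ and an equivalence $C_*(\Omega X;\Z/p^2)\simeq\tilde F$ under which the Hochschild class $\bar\omega_X$, taken over $\Z/p^2$, has a single weight.
\end{lemma}

\begin{proof}
The generators of the minimal graded resolution of $H$ form a desuspension of the reduced homology of $X$ with coefficients in $k$. So they have degree at most $n-1$. As $\tilde H$ is free over $\Z/p^2$, cycles lift at each stage of the construction, and this resolution lifts to a graded resolution $\tilde F\to\tilde H$ with generators in the same degrees. Choose any equivalence with $\tilde F$, and let $a=\sum_{j\leqslant n}a_j\in\HH_n(\tilde F)$ be the weight decomposition of the Hochschild class. It is nondegenerate, and $Ba_j=0$ for all $j$.

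A Hochschild cochain on $\tilde H$ of total degree zero with $r$ inputs has weight $r$. So the finite commutative ring $\HH^0(\tilde F)$ has non-negative weights, and its weight zero part is $\Z/p^2$. It is thus a local ring. The module $\HH_n(\tilde F)$ is free of rank one over it, with generator $a$, so some component $a_w$ is also a generator. Then $a_w$ is nondegenerate, and $a_j=0$ for $j<w$.

Suppose that $a\neq a_w$, and let $j>w$ be the least weight with $a_j\neq0$. Since $j\leqslant n<p$, the Cartan formula for the Euler derivation gives $a_j=Bb$ with $b\in\HH_{n-1}(\tilde F)$ of weight $j$. By nondegeneracy, $b=\xi\cap a_w$ for a closed derivation $\xi$ of degree zero and weight $j-w$. Changing the sign of $\xi$ if necessary, the Cartan formula gives $L_\xi a_w=-a_j$.

The derivation $\xi$ raises the weight and preserves the degree. Hence $\xi^i(y)\,\xi^l(z)=0$ whenever $i+l\geqslant n$ and $|y|+|z|\leqslant n-1$. So the operator $\sum_{i<n}\xi^i/i!$ is multiplicative and commutes with $d$ in degrees at most $n-1$. Its restriction to the generators extends to an automorphism $g$ of the dg algebra $\tilde F$, equal to $\id+\xi$ modulo operators of weight greater than $j-w$. Thus $g_*a=a_w$ modulo weights greater than $j$. After finitely many such steps, $a=a_w$.
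\end{proof}

\begin{theorem}\label{thm:coformal}
Let $(X,[X])$ be a Poincar\'e duality pair of dimension $n$.
\begin{enumerate}
\item If the pair is admissible and Frobenius coformal, then $X$ is freely coformal over $\Z/p^2$.
\item If $X$ is simply connected, $p>n$, and $X$ is freely coformal over $\Z/p^2$, then the pair is Frobenius coformal. More precisely, let $w$ be the lowest weight in $\HH_n(H)$. Then $\HH_n(H)_w$ is one-dimensional, and there is an equivalence of Calabi--Yau algebras
\[ (A_X,\omega_X)\simeq(H,\ \omega_w+\omega_{pw}), \]
where the two terms have weights $w$ and $pw$. They depend only on the graded algebra $\tilde H$ and on the generator $\bar\omega_w$ of $\HH_n(H)_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a graded resolution $F$ of $H$, and regard the Cartier class as a class $x\in\THH_n(F)$ of a single weight. Carry out the proof of Theorem \ref{thm:lift}(1) with a lift $d$ of the differential that preserves weights, and give $\eps$ weight zero. Then $o$ has weight zero, and $\delta\cap x^\Z$ has the same weight as $\bar x$. So the derivations $\eta$ and $\xi$ in that proof can be replaced by their components of weight zero. We obtain a canonical lift $\tilde F$ that is weight-graded.

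The weight $j$ part of $\tilde F$ is a complex of free $\Z/p^2$-modules in degrees at least $j$, and its reduction modulo $p$ has homology only in degree $j$. It therefore has homology only in degree $j$, and this homology is free. The projection of each weight onto this homology is a quasi-isomorphism of dg algebras, so $\tilde F$ is formal. By Theorem \ref{thm:lift}(2) and Proposition \ref{prop:adapted}, $\tilde F$ is equivalent to $C_*(\Omega X;\Z/p^2)$.

(2) Let $f\colon A_X\to F=\tilde F/p$ be the reduction of the equivalence of Lemma \ref{lem:moser}. The class $f_*\bar\omega_X$ is nondegenerate and has a single weight $w$. Cap product with it identifies $\HH^0(H)$ with $\HH_n(H)$. So $w$ is the lowest weight in $\HH_n(H)$, and $f_*\bar\omega_X$ spans $\HH_n(H)_w$. Also $1\leqslant w\leqslant n$.

Since $f$ lifts, Lemma \ref{lem:horizontal} shows that $f_*x_X^\Z$ is horizontal for the lift $\tilde H$. Choose a weight-graded presentation of $\tilde F$. The maps $r$ and $i$ then preserve weights, so $f_*x_X^\Z$ has weight $w$. By the injectivity in Lemma \ref{lem:horizontal}, the class $x=f_*x_X$ has weight $w$ as well, and it is determined by $\tilde H$ and $\bar x=f_*\bar\omega_X$. In particular, the pair is Frobenius coformal.

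Now $f_*\omega_X$ has Hochschild class $\bar x$, of weight $w$, and periodic class $\Phi(x)$, of weight $pw$. Every weight is zero, prime to $p$, or at least $n$. By Lemma \ref{lem:weights}, the components of $f_*\omega_X$ vanish outside the weights $w$ and $pw$. By the same lemma, $\omega_w$ is the unique class of weight $w$ with Hochschild class $\bar x$, and $\omega_{pw}$ is the unique class of weight $pw$ with periodic class $\Phi(x)$.
\end{proof}

\noindent Under the hypotheses of (2), every invariant of the mod $p$ Calabi--Yau algebra can thus be computed from the Pontryagin ring modulo $p^2$ and a choice of generator. The next example shows that $p^2$ is the right modulus.

\begin{example}\label{ex:bundles}
Let $p$ be odd. For a nonzero multiple $q$ of $p$, let $M_q$ be the unit sphere bundle of the pullback of $TS^4$ along a map $S^4\to S^4$ of degree $q$. This is a simply connected $7$-manifold, with cells in dimensions $0,3,4,7$ and $H_3(M_q;\Z)=\Z/2q$. Its Adams--Hilton model \cite{AH} is free on generators $a,b,c$ of degrees $2,3,6$, with $db=2q\,a$. The element $dc$ is a combination of $ab$ and $ba$. Since $d^2=0$, it equals $\alpha(ab-ba)$, and $\alpha$ is prime to $p$ by Poincar\'e duality. Setting $q=0$ and $\alpha=1$ gives the model of $S^3\times S^4$, which is formal with homology $\Z[a]\otimes\Z[b]$.

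For $q=p$, the dg algebra $A_{M_p}$ is therefore formal and equivalent to $A_{S^3\times S^4}$. However, $H_2(\Omega M_p;\Z/p^2)=\Z/p$ is not free. By Theorem \ref{thm:main}, the two Calabi--Yau algebras are not equivalent. By Theorem \ref{thm:coformal}(1), the pair $(M_p,[M_p])$ is not Frobenius coformal.

For $q=p^2$, the manifold $M_{p^2}$ is freely coformal over $\Z/p^2$, with the same algebra $\tilde H$ as $S^3\times S^4$. The line $\HH_7(H)_w$ is spanned by $da\,db$, and rescaling $a$ permutes its generators transitively. So for $p>7$, Theorem \ref{thm:coformal}(2) shows that $M_{p^2}$ and $S^3\times S^4$ have equivalent Calabi--Yau algebras over $\F_p$. Their loop spaces have different second homology with coefficients in $\Z/p^3$.
\end{example}

\subsection{Spheres}

We end with a counterpart, at every prime, of the intrinsic coformality theorem of \cite{ET}. For $n\geqslant2$, the algebra $H=H_*(\Omega S^n;k)$ is the free algebra $k[t]$ on a generator of degree $n-1$. For $m\geqslant1$, its Hochschild homology in weight $m(n-1)$ is computed by the two-term complex
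\begin{equation}\label{eq:sphere}
t^{m-1}dt\longmapsto\bigl(1-(-1)^{(m-1)(n-1)}\bigr)\,t^m,
\end{equation}
placed in degrees $m(n-1)+1$ and $m(n-1)$.

\begin{theorem}\label{thm:spheres}
Let $n\geqslant2$ and let $p$ be any prime. Every logarithmic $n$-Calabi--Yau algebra over $k$ with homology $k[t]$ is equivalent to $(A_{S^n},\omega_{S^n})$. The pair $(S^n,[S^n])$ is Frobenius coformal unless $n=p=2$. In that case it is not, and its Hochschild class is $dt+t^2$.
\end{theorem}

\begin{proof}
A dg algebra whose homology is a free algebra is formal. So let $\omega$ be a logarithmic structure on $H$, with Cartier class $x$. By (T1) and \eqref{eq:sphere}, the group $\THH_n(H)$ is spanned by the following classes, which lie in different weights:
\begin{itemize}
\item $\sigma^{n/2}$ in weight zero, if $n$ is even;
\item the unique lift of $dt$, in weight $n-1$;
\item the unique lift of $t^2$ in weight two, if $n=p=2$.
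\end{itemize}
We denote these lifts by $dt$ and $t^2$ as well.

The weight zero component of $\Phi(x)=\omega^t$ vanishes by Lemma \ref{lem:weights}(1). Since $\Phi(\sigma)$ is invertible, $x$ has no component of weight zero. The coefficient of $dt$ in $x$ is nonzero, because $\bar x$ is nondegenerate and $t^2$ has zero cap product with the derivation $\partial_t$, whose class is nonzero when $n=p=2$. After rescaling $t$, this coefficient is $1$. Thus $x=dt$ unless $n=p=2$.

Let $n=p=2$, and write $x=dt+e\,t^2$. The weight two component of $\omega^t$ is $\Phi(dt)$, which is nonzero by Proposition \ref{prop:injective}. So the weight two component of $\omega$ is nonzero. The homology of $\HH(H)_2$ lies in degrees $2$ and $3$, so by Lemma \ref{lem:weights}(2) the weight two component of $\bar\omega=\bar x$ is nonzero. Hence $e=1$.

In all cases $x$ is now determined, and so are $\bar\omega=\bar x$ and $\omega^t=\Phi(x)$. These two classes determine $\omega$. Indeed, Lemma \ref{lem:weights}(2) applies in weight $n-1$, and Lemma \ref{lem:weights}(3) applies in the weights $m(n-1)\geqslant n$ with $m\geqslant2$. So there is at most one logarithmic structure on $H$ up to rescaling $t$. By Proposition \ref{prop:log}, the sphere provides one. Its Cartier class has a single weight exactly when $(n,p)\neq(2,2)$, whichever equivalence $A_{S^n}\simeq H$ is chosen.
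\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} P.~Achinger and M.~Zdanowicz. Serre--Tate theory for Calabi--Yau varieties. \emph{J. Reine Angew. Math.} 780, 2021.

\bibitem{AH} J.~F. Adams and P.~J. Hilton. On the chain algebra of a loop space. \emph{Comment. Math. Helv.} 30, 1956.

\bibitem{BO} M.~B\"okstedt and I.~Ottosen. A spectral sequence for string cohomology. \emph{Topology} 44, 2005.

\bibitem{BT} L.~Brantner and L.~Taelman. Deformations and lifts of Calabi--Yau varieties in characteristic $p$. arXiv:2407.09256.

\bibitem{BD} C.~Brav and T.~Dyckerhoff. Relative Calabi--Yau structures. \emph{Compos. Math.} 155, 2019.

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra. Lie, associative and commutative quasi-isomorphism. \emph{Acta Math.} 233, 2024.

\bibitem{Chen} Z.~Chen. Quantum Steenrod operations and Fukaya categories. arXiv:2405.05242.

\bibitem{DI} P.~Deligne and L.~Illusie. Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham. \emph{Invent. Math.} 89, 1987.

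\bibitem{ET} C.~Emprin and A.~Takeda. Properadic coformality of spheres. arXiv:2503.04297.

\bibitem{Get} E.~Getzler. Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology. \emph{Israel Math. Conf. Proc.} 7, 1993.

\bibitem{Goo} T.~Goodwillie. Cyclic homology, derivations, and the free loopspace. \emph{Topology} 24, 1985.

\bibitem{HR} J.~Holstein and M.~Rivera. Koszul duality and Calabi--Yau structures. arXiv:2410.03604.

\bibitem{Kal} D.~Kaledin. Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie. \emph{Pure Appl. Math. Q.} 4, 2008.

\bibitem{KTV1} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos. Pre-Calabi--Yau algebras and topological quantum field theories. arXiv:2112.14667.

\bibitem{KTV2} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos. Smooth Calabi--Yau structures and the noncommutative Legendre transform. arXiv:2301.01567.

\bibitem{KMN} A.~Krause, J.~McCandless and T.~Nikolaus. Polygonic spectra and TR with coefficients. arXiv:2302.07686.

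\bibitem{Malm} E.~Malm. String topology and the based loop space. arXiv:1103.6198.

\bibitem{Mat} A.~Mathew. Kaledin's degeneration theorem and topological Hochschild homology. \emph{Geom. Topol.} 24, 2020.

\bibitem{Men} L.~Menichi. String topology for spheres. \emph{Comment. Math. Helv.} 84, 2009.

\bibitem{Mos} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.

\bibitem{Muk} Mukilraj K. BV rigidity in the string topology of compact Lie groups. arXiv:2610.04164.

\bibitem{NS} T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221, 2018.

\bibitem{PVV} A.~Petrov, D.~Vaintrob and V.~Vologodsky. The Gauss--Manin connection on the periodic cyclic homology. \emph{Selecta Math.} 24, 2018.

\bibitem{PV} A.~Petrov and V.~Vologodsky. On the periodic topological cyclic homology of a DG category in characteristic $p$. arXiv:1912.03246.

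\bibitem{PT} K.~Poirier and T.~Tradler. A note on the string topology BV-algebra for $S^2$ with $\Z_2$ coefficients. Preprint, 2023.

\end{thebibliography}

\end{document}
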